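# A short proof of the Lemaire–Wood theorem on harmonic two-spheres in ℂP²

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that each component of the space of harmonic maps $S^2\to\mathbb CP^2$ is a closed smooth submanifold of the space of $C^j$ maps, and that the Gauss transform is a smooth embedding. There is no restriction on degree or energy. We treat a rational plane curve and its dual as independent unknowns, and show that the bilinear equations relating them are regular. The Gauss transform is then a cross product, and Cramer's rule gives it a smooth local left inverse.

## 1. The theorem and its earlier proof

Give $\mathbb CP^2$ the Fubini–Study metric of holomorphic sectional curvature 1. A map $S^2\to\mathbb CP^2$ is *full* if its image lies in no projective line. We write

- $\mathrm{Hol}_k$ for the holomorphic maps of degree $k$;
- $\mathrm{Hol}^*_{k,r}\subset \mathrm{Hol}_k$ for the full maps of total ramification index $r$;
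- $\mathrm{Harm}_{d,E}$ for the harmonic maps of degree $d$ and energy $4\pi E$.

The *Gauss transform* of a full holomorphic map $f$ is $G(f)=f^\perp\cap f_{(1)}$. Here $f_{(1)}(z)\subset\mathbb C^3$ is the plane representing the tangent line of $f$ at $z$.

**Theorem.** *Let $2\le j<\infty$.*

**(A)** *The space $\mathrm{Hol}^*_{k,r}$ is nonempty exactly when $k\ge2$ and $0\le r\le\frac32k-3$. It is then a complex submanifold of $\mathrm{Hol}_k$ of complex dimension $3k-r+2$.*

**(B)** *For all these $k,r$, the map $G:\mathrm{Hol}^*_{k,r}\to C^j(S^2,\mathbb CP^2)$ is a smooth embedding onto $\mathrm{Harm}_{k-r-2,\,3k-r-2}$.*

**(C)** *Every nonempty $\mathrm{Harm}_{d,E}$ is a closed smooth submanifold of $C^j(S^2,\mathbb CP^2)$. Its real dimension is $6E+4$ if $E=|d|$, and $2E+8$ otherwise.*

**(D)** *The nonempty sets $\mathrm{Harm}_{d,E}$ are the connected components of the space of harmonic maps.*

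Parts (A)–(C) contain Theorems 1.1 and 1.3 of Lemaire and Wood [LW1], in the unrestricted form stated in their note added in proof. For the manifold statement in the unrestricted range, and for (D), they rely on Crawford [C].

### The earlier proof

The only earlier proof I know combines [C] and [LW1]. The later paper [LW2] on Jacobi fields uses the theorem as an input. The proof has four stages.

1. It shows that $\mathrm{Hol}^*_{k,r}$ is a manifold by adjoining the ramification divisor. The constant-rank argument of [LW1, §3] covers $r\le(k+1)/2$. For the general case, [C, §3] uses a transverse pullback.
2. It shows that $G$ is smooth by proving that greatest common divisors of constant degree vary smoothly [LW1, §4].
3. It shows that $dG$ is injective by a moving-frame calculation [LW1, Lemma 5.1].
4. It shows that $G$ is a homeomorphism onto its image by compactifying and excluding loss of degree [C, §2], [LW1, Proposition 5.2].

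Stage 1 is delicate. The arXiv version of [C], in the proof of Lemma 3.3, justifies transversality by saying that the space of pairs (matrix $L$, 3-frame in $\ker L$) submerses onto the space of $r\times(k+1)$ matrices. Differentiating $Lu=0$ gives $\dot Lu\in\operatorname{im}L$, so this holds only where $L$ has rank $r$. By [LW1, Remark 3.4], the rank of the relevant matrix can drop. We do not use that argument.

### What is new

The theorem is known; the contribution is a simpler proof.

- Stage 1 is replaced by one elementary count (Proposition 2), valid at every point and for all $k,r$ at once.
- Stages 2, 3 and 4 are all replaced by Cramer's rule (Lemma 3). The key fact is that $f$ can be recovered from $G(f)$ by solving *linear* equations which make sense for every continuous map (Lemma 4).

Sections 2–4 prove (A)–(C). Section 5 deduces (D) from the dimension formula in (A), so that no result of [C] or [LW1] is assumed.

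### What is assumed

Like the earlier proof, we start from the set-theoretic classification of harmonic spheres, due to Din–Zakrzewski, Glaser–Stora and Eells–Wood.

**Classification [EW].** *A holomorphic or antiholomorphic map $S^2\to\mathbb CP^2$ of degree $d$ is harmonic, with energy $4\pi|d|$. The other harmonic maps are exactly the Gauss transforms of the full holomorphic maps. If $f\in\mathrm{Hol}^*_{k,r}$, then $G(f)$ has degree $k-r-2$ and energy $4\pi(3k-r-2)$.*

We also use two standard facts about the Banach manifold $C^j(S^2,\mathbb CP^2)$. Evaluation at a point of $S^2$ is smooth. A smooth map $N\times S^2\to\mathbb CP^2$, with $N$ a finite-dimensional manifold, induces a smooth map $N\to C^j(S^2,\mathbb CP^2)$.

## 2. Curves and their duals

Let $P_k$ be the space of complex polynomials in $z$ of degree at most $k$. Dot and cross products on $\mathbb C^3$ are complex bilinear. Call $p\in P_k^3$ *reduced* if it has degree exactly $k$ and no zero in $\mathbb C$. Then $\mathrm{Hol}_k$ is the open subset of $\mathbb P(P_k^3)$ formed by the classes of reduced triples. For reduced $p$ and any polynomial triple $u$,
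$$
p\times u=0\quad\Longrightarrow\quad u=gp\ \text{ for a polynomial }g. \tag{1}
$$
Indeed, $u=gp$ with $g$ rational, and $g$ has no finite pole because $p$ has no zero. If also $u\in P_k^3$, then $g$ is constant.

Let $f=[p]\in\mathrm{Hol}_k$ with $k\ge1$. Factor $p\times p'=aq$, where $a$ is a polynomial and $q$ is reduced, of degree $l$ say. The map $f^\vee=[q]$ is the *dual curve*, called the conjugate polar in [LW1]. It satisfies $f_{(1)}(z)=\{x:x\cdot q(z)=0\}$.

The zeros of $a$ are the finite ramification points of $f$, with multiplicity. The ramification index at $\infty$ is $2k-2-\deg(p\times p')$. Hence the total index is
$$
r=2k-2-l .
$$
A constant vector $e$ satisfies $e\cdot p=0$ if and only if it is everywhere parallel to $q$. So $f$ is full if and only if $l\ge1$.

For $k,l\ge1$, define
$$
M_{k,l}=\{([p],[q])\in\mathrm{Hol}_k\times\mathrm{Hol}_l:\ p\cdot q=0,\ \ p'\cdot q=0\}.
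$$
The equations say that $q$ is parallel to $p\times p'$. Given the first equation, the second is equivalent to $p\cdot q'=0$, so the definition is symmetric. We have proved:

**Lemma 1.** *With $r=2k-2-l$, we have $M_{k,l}=\{(f,f^\vee):f\in\mathrm{Hol}^*_{k,r}\}$. Interchanging the factors maps $M_{k,l}$ onto $M_{l,k}$. In particular, both curves of a pair in $M_{k,l}$ are full, and*
$$
p\times p'=aq,\qquad q\times q'=bp \tag{2}
$$
*for nonzero polynomials $a,b$ with $\deg a\le 2k-2-l$ and $\deg b\le 2l-2-k$.*

This gives the range in (A). If $M_{k,l}$ is nonempty, then $l\le2k-2$ and $k\le2l-2$, that is, $0\le r\le\frac32k-3$. For the converse, symmetry lets us assume $k\le l$, that is, $r\le k-2$. Then $[1,(z+1)^{k-r-1},z^k]$ is full and is ramified only at $\infty$, with index $r$ (compare [LW1, Proposition 2.7]).

## 3. The pairs form a manifold

**Proposition 2.** *If nonempty, $M_{k,l}$ is a complex submanifold of $\mathrm{Hol}_k\times\mathrm{Hol}_l$ of dimension $k+l+4$.*

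**Proof.** Put $n=k+l$. The defining equations are equivalent to $\Psi=0$, where
$$
\Psi:P_k^3\times P_l^3\to P_n\times P_{n-2},\qquad
\Psi(p,q)=(p\cdot q,\ \ l\,p'\cdot q-k\,p\cdot q').
$$
The terms of degree $n-1$ in the second entry cancel. The source has dimension $3n+6$ and the target has dimension $2n$.

Fix $([p],[q])\in M_{k,l}$. After a Möbius change of $z$, we may assume that $[p]$ is unramified at $\infty$, so that $\deg a=r$ in (2). The kernel $T$ of $d\Psi$ at $(p,q)$ consists of the pairs $(u,v)\in P_k^3\times P_l^3$ with
$$
u\cdot q+p\cdot v=0,\qquad u'\cdot q+p'\cdot v=0 .
$$
It suffices to prove $\dim T\le n+6$. For then $d\Psi$ is onto, so $\Psi^{-1}(0)$ is a manifold of dimension $n+6$ near $(p,q)$. Dividing by the scalings of $p$ and $q$ gives the proposition.

Consider the linear map $\sigma:T\to P_n$ sending $(u,v)$ to $s=u\cdot q=-p\cdot v$. The equations of $T$ give
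$$
s'=u\cdot q'-p'\cdot v. \tag{3}
$$
Let $c=\gcd(a,b)$ and $m=\deg c$. By Lemma 1, $2m\le\deg a+\deg b\le n-4$.

*Step 1: the image of $\sigma$ has dimension at most $n+1-m$.*

Let $z_0$ be a zero of $c$ of order $\mu$. By (2), there are functions $\alpha,\beta$, holomorphic near $z_0$, such that
$$
p'\equiv\alpha p,\qquad q'\equiv\beta q\pmod{(z-z_0)^\mu}.
$$
For example, take $\alpha=p_i'/p_i$ for a component with $p_i(z_0)\ne0$. Then (3) gives
$$
s'\equiv(\alpha+\beta)s\pmod{(z-z_0)^\mu}.
$$
So $s$ cannot vanish at $z_0$ to an order between $1$ and $\mu$. In other words, if $s(z_0)=0$, then $(z-z_0)^{\mu+1}$ divides $s$.

Let $c$ have $t$ distinct zeros. The elements of $\sigma(T)$ vanishing at all of them form a subspace of codimension at most $t$. They are multiples of a fixed polynomial of degree $m+t\le 2m\le n$. Thus
$$
\dim\sigma(T)\le t+(n+1-m-t)=n+1-m .
$$

*Step 2: the kernel of $\sigma$ has dimension at most $m+5$.*

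Suppose $s=0$. Then $q\times(p\times u)=(q\cdot u)p-(q\cdot p)u=0$, and likewise $p\times(q\times v)=0$. By (1),
$$
p\times u=Aq,\qquad q\times v=Bp
$$
for polynomials $A,B$, with $\deg A\le 2k-l=r+2$. Take the cross product of the first equation with $q'$ and of the second with $p'$. Using (2) and $p\cdot q'=p'\cdot q=0$, we get
$$
u\cdot q'=-Ab,\qquad p'\cdot v=-Ba .
$$
Now (3) says $Ab=Ba$. Hence $A$ is a multiple of $a/c$, which has degree $r-m$. So $A$ lies in the space $(a/c)P_{m+2}$, of dimension $m+3$. If $A=0$, then $B=0$, and (1) gives $(u,v)\in\mathbb Cp\times\mathbb Cq$. Since $A$ depends linearly on $(u,v)$, we get $\dim\ker\sigma\le m+5$.

Adding the two bounds gives $\dim T\le n+6$. ∎

## 4. The embeddings

**Lemma 3 (Cramer's rule).** *Let $V$ be a finite-dimensional complex vector space, $X$ a Banach manifold, and $(\lambda_i)$ any family of smooth maps $X\to V^*$. Put $L(x)=\bigcap_i\ker\lambda_i(x)$, and suppose that $L(x_0)$ is a line. Then there is a smooth map $R:U\to\mathbb P(V)$, on an open neighbourhood $U$ of $x_0$, such that $R(x)=L(x)$ whenever $x\in U$ and $L(x)\ne0$. If the data are holomorphic, so is $R$.*

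**Proof.** Choose $\dim V-1$ of the forms that are independent at $x_0$. They remain independent on a neighbourhood $U$. Their common kernel $R(x)$ is the line spanned by the vector of their signed maximal minors, and it contains $L(x)$. ∎

We combine this with the following observation.

**Embedding criterion.** *Let $N$ be a submanifold of a finite-dimensional manifold $Y$, and let $\iota:N\to X$ be smooth. Suppose that each point of $\iota(N)$ has an open neighbourhood $U\subset X$ and a smooth map $R:U\to Y$ with $R(\iota(y))=y$ for all $y\in\iota^{-1}(U)$. Then $\iota$ is an embedding onto a submanifold.*

Indeed, the identity $R(\iota(y))=y$ shows that $\iota$ and $d\iota$ are injective and that $\iota^{-1}$ is continuous. The image of $d\iota$ splits because it is finite-dimensional.

### Proof of (A)

Let $l=2k-2-r$. On a chart of $\mathrm{Hol}_k$, choose the representative $p$ of $f$ holomorphically. Apply Lemma 3 to the linear equations
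$$
p\cdot v=p'\cdot v=0,\qquad v\in P_l^3 .
$$
For $f\in\mathrm{Hol}^*_{k,r}$ with dual $[q]$, the solution space is $\mathbb Cq$, by (1). So $f\mapsto(f,R(f))$ is a holomorphic local left inverse of the projection $M_{k,l}\to\mathrm{Hol}_k$. By the criterion, this projection is a holomorphic embedding. Its image $\mathrm{Hol}^*_{k,r}$ is therefore a complex submanifold of dimension $k+l+4=3k-r+2$. ∎

It follows that $f^\vee$ depends holomorphically on $f\in\mathrm{Hol}^*_{k,r}$. By symmetry, duality is a biholomorphism onto $\mathrm{Hol}^*_{l,\,2l-2-k}$.

### Proof of (B)

Let $f=[p]$ and $f^\vee=[q]$. The line $G(f)(z)$ consists of the vectors $x$ with $x\cdot\overline{p(z)}=x\cdot q(z)=0$. Hence
$$
G(f)=[\,\bar p\times q\,]. \tag{4}
$$
The cross product never vanishes, since $\bar p$ and $q$ are nonzero and Hermitian orthogonal. Near $\infty$, the same formula holds for the representatives $w^kp(1/w)$ and $w^lq(1/w)$, where $w=1/z$. Thus $G(f)(z)$ is smooth in $(f,z)$, and $G$ is a smooth map into $C^j(S^2,\mathbb CP^2)$.

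**Lemma 4.** *A triple $u\in P_k^3$ satisfies $u(z)\perp G(f)(z)$ for all $z\in\mathbb C$ if and only if $u\in\mathbb Cp$.*

**Proof.** By (4), the condition is $u\cdot(p\times\bar q)=0$, that is, $(u\times p)\cdot\bar q=0$. Write $q=\sum_i\gamma_iz^i$ with $\gamma_i\in\mathbb C^3$. The monomials in $z$ and $\bar z$ are linearly independent functions, so the condition says that $(u\times p)\cdot\bar\gamma_i=0$ for every $i$. The $\gamma_i$ span $\mathbb C^3$ because $[q]$ is full. Hence the condition is $u\times p=0$, and (1) applies. ∎

For any $\psi\in C^j(S^2,\mathbb CP^2)$, let $\Pi_{\psi(z)}$ be the orthogonal projection of $\mathbb C^3$ onto the line $\psi(z)$. The equations
$$
\Pi_{\psi(z)}\,u(z)=0\qquad(z\in\mathbb C)
$$
are linear in $u\in P_k^3$, and each has coefficients depending smoothly on $\psi$. For $\psi=G(f)$ their solution space is $\mathbb Cp$, by Lemma 4. So Lemma 3 provides the local left inverses required by the criterion, and $G$ is an embedding.

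By the classification, $G(f)$ has $d=l-k$ and $E=l+k>|d|$. These numbers determine $k$ and $r$, so the image is all of $\mathrm{Harm}_{d,E}$. ∎

### Proof of (C)

The degree, the energy and the harmonic map equation are preserved under $C^2$ limits. So $\mathrm{Harm}_{d,E}$ is closed in $C^j(S^2,\mathbb CP^2)$.

If $E\ne|d|$, the classification and (B) show that it is a submanifold of real dimension $2(k+l+4)=2E+8$.

If $E=d\ge0$, it equals $\mathrm{Hol}_d$, which has real dimension $2(3d+2)=6E+4$. The inclusion of $\mathrm{Hol}_d$ in $C^j(S^2,\mathbb CP^2)$ is smooth. Apply Lemma 3 to the equations
$$
(I-\Pi_{\psi(z)})\,u(z)=0\qquad(z\in\mathbb C),\quad u\in P_d^3 .
$$
For $\psi=[p]$ their solution space is $\mathbb Cp$, by (1). By the criterion, the inclusion is an embedding. Complex conjugation of $\mathbb CP^2$ gives the case $E=-d$. ∎

This completes the proof of the Lemaire–Wood theorem.

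## 5. Connectedness

We now prove Crawford's result (D). On the space of harmonic maps, $d$ and $E$ are continuous and integer-valued. So it suffices to show that each $\mathrm{Harm}_{d,E}$ is connected. The space $\mathrm{Hol}_d$ is Zariski open in a projective space, hence connected. By (B), it remains to treat $\mathrm{Hol}^*_{k,r}$, and by duality we may assume $r\le k-2$.

Let $H\subset\mathrm{Hol}^*_{k,r}$ be the open set of maps $[g,p_1,p_2]$ that are unramified at $\infty$ and for which $g$ has degree $k$ and is coprime to the polynomial $a$ of (2). The connected group $PGL_2(\mathbb C)\times PGL_3(\mathbb C)$ can move any point of $\mathrm{Hol}^*_{k,r}$ into $H$. So it suffices to show that $H$ is connected. By (A), $H$ has pure dimension
$$
3k-r+2\ \ge\ 2k+4. \tag{5}
$$
All sets below are constructible, and dimensions are complex.

Normalise $a$ and $g$ to be monic. Let $Z$ be the set of all coprime pairs $(a,g)$ of monic polynomials of degrees $r$ and $k$. For such a pair, put
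$$
K=\{u\in P_k:\ a\mid gu'-g'u\},\qquad
J=\{e\in P_r:\ g\mid ae'-a'e\}.
$$
These are the left and right kernels of the following pairing on $P_k\times P_r$:
$$
(u,e)\longmapsto
\sum_{a(z)=0}\operatorname{Res}_z\ \frac ea\Big(\frac ug\Big)'dz
\;=\;\sum_{g(z)=0}\operatorname{Res}_z\ \frac ug\Big(\frac ea\Big)'dz .
$$
The two expressions agree by the residue theorem, since both forms are regular at $\infty$ and their sum is exact. The first expression identifies the left kernel, because $e$ ranges over all classes modulo $a$. The second identifies the right kernel in the same way.

Since $a\in J$, there is therefore an integer $\delta\ge0$ with
$$
\dim J=1+\delta,\qquad \dim K=k-r+1+\delta .
$$
Let $Z_\delta\subset Z$ be the corresponding stratum and $H_\delta$ its preimage in $H$. As $p_1,p_2\in K$,
$$
\dim H_\delta\le\dim Z_\delta+2(1+\delta)+2(k-r). \tag{6}
$$

*The case $\delta=1$.* The triples $(a,g,e)$ with $(a,g)\in Z_1$ and $e\in J\setminus\mathbb Ca$ form a set of dimension $\dim Z_1+2$. Given $(a,e)$, there are finitely many choices of $g$, since $g$ divides $ae'-a'e\ne0$. So $\dim Z_1+2\le2r+1$, and (6) gives $\dim H_1\le2k+3$.

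*The case $\delta\ge2$.* Consider the quadruples $(a,g,e_1,e_2)$ with $(a,g)\in Z_\delta$ and $a,e_1,e_2$ linearly independent in $J$. They form a set of dimension $\dim Z_\delta+2(1+\delta)$. Again, $(a,e_1,e_2)$ leaves finitely many choices of $g$.

The triple $(a,e_1,e_2)$ is determined by its monic greatest common divisor, of degree $i$ say, together with the full curve $[1,e_1/a,e_2/a]$ of degree $r-i$. This curve has ramification index $\rho\ge k$, since $(e_1/a)'$ and $(e_2/a)'$ vanish on the divisor of $g$. Applying (A) to $\mathrm{Hol}^*_{r-i,\rho}$ gives
$$
\dim Z_\delta+2(1+\delta)\le\max_{i\ge0,\ \rho\ge k}\big(i+3(r-i)-\rho+2\big)=3r-k+2 .
$$
By (6), $\dim H_\delta\le k+r+2\le2k$.

Comparing with (5), we see that $H_0$ is dense in $H$.

Finally, $Z_0$ is Zariski open in $\mathbb C^{r+k}$, and the spaces $K\oplus K$ form a vector bundle over it. Its total space is an irreducible variety. At a point $(a,g,p_1,p_2)$ of this variety, put $p=(g,p_1,p_2)$. Then $a$ divides $p\times p'$, because $a$ is coprime to $g$ and divides $p\times(gp'-g'p)=g\,(p\times p')$. By Lemma 1, $H_0$ is parametrised by the Zariski-open subset on which $p\in P_k^3$ and $(p\times p')/a\in P_{2k-2-r}^3$ are reduced. So $H_0$ is connected, and hence so is $H$. ∎

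## Sources of ideas

Viewing a curve and its dual as one horizontal, or Legendrian, curve in the flag manifold is the usual twistor description; see [EW]. The polynomial $s$ in Proposition 2 is the contact form evaluated on a variation, as in the deformation theory of embedded contact curves [CS, §3]. The factor $c$ accounts for the points where our curve is not immersed. Bolton and Woodward [BW] used the twistor description to prove an analogous manifold theorem for $S^4$ in low degrees.

Step 1 of Proposition 2 is related to the interpolation in [LW1, Lemma 3.3]. Here it is applied only to the common ramification of the two curves, for which the required degree inequality always holds. The projection to $(a,g)$ and the space $K$ in Section 5 are due to Crawford and Guest; see [LW1, §3]. The dimension estimate there is in the spirit of Martens' theorem on special divisors.
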